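\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dilation}{dilation}
\DeclareMathOperator{\Opt}{Opt}

\title{Embedding grids into optimal hypercubes\\ by a single matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs $G$ and $H$, let $B(G,H)$ be the least $d$ such that some one to one map $V(G)\to V(H)$ takes adjacent vertices to vertices at distance at most $d$. Let $G$ be the $k$-dimensional grid with sides $a_1,\dots,a_k$, and let $Q_n$ be the hypercube of dimension $n=\lceil\log_2(a_1\cdots a_k)\rceil$. Miller, Pritikin and Sudborough proved that $B(G,Q_n)\le 3k$ when every $a_i\ge 2^{22}$. We give a short proof that
$$B(G,Q_n)\le 2k,$$
with no condition on the $a_i$. The proof uses a Gray code and one application of Hall's marriage theorem, whose hypothesis is checked by comparing two volumes.
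\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We write $P(t)$ for the path with vertices $1,\dots,t$, and $G\times H$ for the cartesian product, in which distance is the sum of the distances in the factors. The symbol $\log$ means $\log_2$.

\subsection{Background and main result}

When a network $H$ simulates a network $G$ through a map $f:V(G)\to V(H)$, processors that were neighbors may be placed far apart. The resulting delay is measured by $\dilation(f)$, the largest value of $\dist_H(f(x),f(y))$ on an edge $xy$ of $G$. The least dilation of a one to one map is denoted by $B(G,H)$.

Here $G$ will be the grid $[a_1\times\cdots\times a_k]=P(a_1)\times\cdots\times P(a_k)$. The host will be a hypercube $Q_n$, the graph on $\{0,1\}^n$ whose edges join strings differing in one position. The smallest hypercube with room for $G$ has $n=\lceil\log|G|\rceil$. It is called the \emph{optimal hypercube} of $G$ and written $\Opt(G)$.

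Chan \cite{Ch} proved that $B(G,\Opt(G))$ is at most $2$ for $k=2$ and at most $4k+1$ in general. For $k=3$ the bound $5$ is obtained in \cite{CCCM}. Miller, Pritikin and Sudborough \cite{MPS}, whose introduction surveys further work, proved the bound $3k$ for grids with every $a_i\ge 2^{22}$. They build their map one dimension at a time, inserting blank levels chosen by Knuth's two-way rounding, and then label the hypercube along spanning caterpillars. An earlier extended abstract \cite{BMPS} announces dilation $2k-1$ in its title. We have not seen its text. The paper \cite{MPS}, which shares two of its authors, does not cite it and gives $4k+O(1)$ as the best previous bound.

Our main result, Theorem \ref{main}, is that $B(G,\Opt(G))\le 2k$ for every $k$-dimensional grid $G$. This contains the theorem of \cite{MPS} and removes its hypothesis on the sides. The proof treats all $k$ coordinates at once, and the only result it quotes is Hall's theorem.

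The ingredients are not new. Partitioning the grid into a power of $2$ many classes, addressed by Gray codes, goes back at least to \cite{Ch}. Hall's theorem is a standard way to construct maps of bounded displacement between discrete subsets of $\mathbb{R}^k$ \cite{La,DSS}. Closest to our Lemma \ref{matching} is the volume argument by which McMullen \cite{Mc} passes from continuous maps to maps of separated nets; see also Dymond \cite{Dy} for finite sets in a cube. Our contribution is the observation that this argument can replace the whole inductive construction for grids.

\subsection{Some notation}

To each vertex $x=(x_1,\dots,x_k)$ of a grid $G=[a_1\times\cdots\times a_k]$ we attach the \emph{cell}
$$C_G(x)=\prod_{i=1}^k\Big[\frac{x_i-1}{a_i},\frac{x_i}{a_i}\Big).$$
The cells partition the unit cube $[0,1)^k$, and each has volume $1/|G|$. A point $s$ lies in $C_G(x)$ exactly when $x_i=\lfloor a_is_i\rfloor+1$ for all $i$. A second grid $H=[b_1\times\cdots\times b_k]$ partitions the same cube into cells $C_H(u)$ of volume $1/|H|$.

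\section{The idea of the construction, with an example}

Round every side of $G$ down to a power of $2$, obtaining a grid $H$. Then $H\times Q_m$ spans $\Opt(G)$ for some $m\le k$. We send each vertex of $G$ to a vertex of $H$ whose cell meets its own. Hall's theorem lets us do so without using any vertex of $H$ more than $2^m$ times, and the $m$ spare bits then separate vertices with the same image. An edge is stretched to length at most $k+1$ in $H$, and the spare bits add at most $m$.

For example, if $G=[3\times5]$ then $\Opt(G)=Q_4$, $H=[2\times4]$ and $m=1$. One such map follows. The entry in row $x_1$ and column $x_2$ gives the image of $(x_1,x_2)$ in $H$ and then its spare bit.
$$
\begin{array}{ccccc}
(1,1;0)&(1,2;0)&(1,3;0)&(1,3;1)&(1,4;0)\\
(1,1;1)&(2,1;0)&(1,2;1)&(2,3;0)&(1,4;1)\\
(2,1;1)&(2,2;0)&(2,2;1)&(2,3;1)&(2,4;0)
\end{array}
$$

\section{Tools for the construction}

We need two classical facts: the marriage theorem and the Gray code.

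\begin{theorem}[Hall \cite{Ha}]\label{hall}
Let $(A_x)_{x\in X}$ be a finite family of finite sets with $|\bigcup_{x\in S}A_x|\ge|S|$ for every $S\subseteq X$. Then there is a one to one map $f$ on $X$ with $f(x)\in A_x$ for all $x$.
\end{theorem}

\begin{lemma}\label{gray}
If $p_1,\dots,p_k,m$ are nonnegative integers with sum $n$, then the graph $[2^{p_1}\times\cdots\times2^{p_k}]\times Q_m$ is isomorphic to a subgraph of $Q_n$.
\end{lemma}

\begin{proof}
Every $Q_p$ contains a copy of $P(2^p)$, by induction: follow such a path through one half of $Q_{p+1}$, cross to the other half, and follow it backwards. Now use $Q_n=Q_{p_1}\times\cdots\times Q_{p_k}\times Q_m$.
\end{proof}

\section{The construction}

\begin{lemma}\label{matching}
Let $G$ and $H$ be $k$-dimensional grids, and let $W$ be a finite set with $|H|\,|W|\ge|G|$. Then there is a one to one map $f:V(G)\to V(H)\times W$, written $f(x)=(g(x),w(x))$, such that $C_G(x)$ meets $C_H(g(x))$ for every $x$.
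\end{lemma}

\begin{proof}
For $x\in V(G)$ let
$$A_x=\{u\in V(H): C_H(u)\text{ meets }C_G(x)\}\times W.$$
Given $S\subseteq V(G)$, we have $\bigcup_{x\in S}A_x=T\times W$, where $T$ is the set of vertices of $H$ whose cells meet the cell of some vertex of $S$. The cells of $H$ partition the cube, so the cells of $T$ cover the cells of $S$. Comparing volumes gives $|T|/|H|\ge|S|/|G|$, and hence
$$|T\times W|\ \ge\ |S|\,\frac{|H|\,|W|}{|G|}\ \ge\ |S|.$$
Theorem \ref{hall} now supplies $f$.
\end{proof}

\section{The dilation bound}

\begin{lemma}\label{stretch}
Let $G=[a_1\times\cdots\times a_k]$ and $H=[b_1\times\cdots\times b_k]$, with $b_i\le a_i$ for all $i$. If $g:V(G)\to V(H)$ is such that $C_G(x)$ meets $C_H(g(x))$ for every $x$, then $\dilation(g)\le k+1$.
\end{lemma}

\begin{proof}
Let $xy$ be an edge of $G$, and choose points $s\in C_G(x)\cap C_H(g(x))$ and $t\in C_G(y)\cap C_H(g(y))$. Then $x_i=\lfloor a_is_i\rfloor+1$ and $g(x)_i=\lfloor b_is_i\rfloor+1$, and likewise for $y$ and $t$. Rounding two reals down changes their difference by less than $1$, so
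$$|g(x)_i-g(y)_i|\ <\ b_i|s_i-t_i|+1\ \le\ a_i|s_i-t_i|+1\ <\ |x_i-y_i|+2.$$
Both ends are integers, so $|g(x)_i-g(y)_i|\le|x_i-y_i|+1$. Since $\sum_i|x_i-y_i|=1$, summing over $i$ gives $\dist_H(g(x),g(y))\le k+1$.
\end{proof}

\begin{theorem}\label{main}
Let $k,a_1,\dots,a_k$ be positive integers and $G=[a_1\times\cdots\times a_k]$. Then $B(G,\Opt(G))\le2k$.
\end{theorem}

\begin{proof}
Put
$$n=\lceil\log|G|\rceil,\qquad p_i=\lfloor\log a_i\rfloor,\qquad m=n-(p_1+\cdots+p_k).$$
Summing the inequalities $p_i\le\log a_i<p_i+1$ shows that $0\le m\le k$. If $m=k$, then $G$ lies in $[2^{p_1+1}\times\cdots\times2^{p_k+1}]$, which is a subgraph of $Q_n$ by Lemma \ref{gray}, and we are done. So assume $m\le k-1$.

Let $H=[2^{p_1}\times\cdots\times2^{p_k}]$ and $W=V(Q_m)$. Then $|H|\,|W|=2^n\ge|G|$, so Lemma \ref{matching} gives a one to one map $f=(g,w)$ from $G$ into $H\times Q_m$. By Lemma \ref{gray} we may regard $H\times Q_m$ as a subgraph of $Q_n=\Opt(G)$. Since $2^{p_i}\le a_i$, Lemma \ref{stretch} applies to $g$. Thus for every edge $xy$ of $G$,
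\begin{align*}
\dist_{Q_n}(f(x),f(y))&\le\dist_H(g(x),g(y))+\dist_{Q_m}(w(x),w(y))\\
&\le(k+1)+m\ \le\ 2k.\qedhere
\end{align*}
\end{proof}

\section{Concluding Remarks}

Nothing in this section is used in the proof above.

\medskip

1. The same lemmas handle many-to-one maps. Given $0\le d\le\sum_i\lfloor\log a_i\rfloor$, choose powers of two $b_i\le a_i$ with product $2^d$, and take $|W|=\lceil|G|/2^d\rceil$. Then $g$ maps $G$ into $Q_d$ with dilation at most $k+1$. No vertex has more than $\lceil|G|/2^d\rceil$ preimages, which is the least load possible.

\medskip

2. Borrowing from \cite{MPS} the idea of using caterpillars, one gets
$$B(G,\Opt(G))\le\tfrac32k+2\qquad\text{when every }a_i\ge2^{18}.$$
A theorem of Caha and Koubek \cite[Corollary 5.8]{CK}, in the form quoted in \cite[Section 4.2]{MPS}, partitions the vertices of $Q_{22}$ into stars $K_{1,15}$ whose centers can be ordered to form a path. The reflection used in Lemma \ref{gray} then gives such a partition of $Q_{p+4}$ into $2^p$ stars for every $p\ge18$. Name the vertices of each star by the $16$ strings of four bits.

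In the proof of Theorem \ref{main}, with $m\le k-1$, write $m=4q+r$ where $0\le r\le3$. Cut $w(x)$ into $q$ blocks of four bits and $r$ further bits. For $i\le q$, encode $g(x)_i$ together with the $i$th block as the vertex named by that block in star number $g(x)_i$ of $Q_{p_i+4}$. Encode everything else as before. The map is still one to one, and the $i$th factor, for $i\le q$, contributes at most $|g(x)_i-g(y)_i|+2$ to the distance. So the dilation is at most $k+1+2q+r=k+1+(m+r)/2\le\frac32k+2$.

\medskip

3. The results of \cite{Ch} and \cite{CCCM} show that $2k$ is not best possible for $k=2$ or $3$. We do not know whether the largest value of $B(G,\Opt(G))$ over $k$-dimensional grids tends to infinity with $k$.

\end{document}
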